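# Extinction of Weak Chaos at Fixed Norm in Nonlinear Disordered Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The discrete nonlinear Schrödinger equation with a random potential is considered on a long ring of length $L$, with a Gaussian initial field of small density $\rho$. We prove that, at every strength of disorder, the motion is quasiperiodic for all times outside an event of probability $L\rho^{\zeta}$, where $\zeta>1$ is an absolute constant. Hence at any fixed mean norm, however large, the probability of chaos vanishes at least as a power of $L$. This extinction of chaos had previously been inferred from numerical scaling and heuristic arguments.

---

The nonlinear Schrödinger equation with a random potential describes Bose gases in speckle fields and light in disordered waveguide arrays. In one dimension all modes of its linear part are localized. The nonlinearity couples them, and simulations show a slow spreading of wave packets [1], while other arguments point to invariant tori [2]. A wider packet involves more modes, each with a smaller amplitude, so it is not clear whether a dilute state is typically chaotic.

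Pikovsky and Fishman [3] made this question quantitative. From finite-time Lyapunov exponents on short rings they inferred that the probability of chaos at length $L$ and density $\rho$ is proportional to $L\rho^\zeta$, with $\zeta\approx9/4$ at strong disorder. Their main conclusion, that chaos dies out as $L\to\infty$ at fixed norm $N=\rho L$, rests on the inequality $\zeta>1$. Basko [4] attributed chaos to places where two resonances meet, a nonrigorous argument that suggests $\zeta=2$. Rigorous work gives stability for long finite times [5], or invariant tori with rapidly decaying amplitudes or finitely many frequencies [6]. Wayne [7] treated short-range chains with a coupling smaller than a high negative power of the length. To our knowledge no all-time theorem covers typical extended states at fixed norm. In this letter we prove the bound $L\rho^\zeta$ with some $\zeta>1$, for infinite time and at every disorder strength.

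The model is that of Ref. [3],
$$i\dot\psi_n=\epsilon_n\psi_n+J(\psi_{n+1}+\psi_{n-1})+|\psi_n|^2\psi_n,\qquad n\in\mathbb Z/L\mathbb Z. \tag{1}$$
Here $J=(1+W)^{-1}$, and the $\epsilon_n$ are independent and uniform in $(-JW,JW)$. The linear part $\mathsf H$ has eigenvalues $E_\alpha\in[-2,2]$ and real orthonormal eigenfunctions $\Psi_\alpha$. In place of the uniform initial field of Ref. [3], we take the $\psi_n(0)$ to be independent centered circular complex Gaussians with $\mathbb E|\psi_n|^2=\rho$. This ensemble is invariant under (1).

We call a trajectory *regular* if it lies on an analytic invariant Lagrangian torus on which the flow is conjugate to a linear one. Its Lyapunov exponents then vanish, because the linearized flow is bounded along the torus and, by symplectic duality, on the quotient. Let $P(\rho,W,L)$ be the (inner) probability of regularity over the potential and the initial field, and put $P_{ch}=1-P$.

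**Theorem.** *There is an absolute constant $\zeta>1$ with the following property. For every $W>0$ there is $\rho_0(W)>0$ such that*
$$P_{ch}(\rho,W,L)\le L\rho^{\zeta}\qquad\text{for }\rho<\rho_0,\quad L\ge|\ln\rho|^{14}. \tag{2}$$

The value $\zeta=1$ is a natural barrier. A resonance of width $\rho$ is expected about once in $1/\rho$ sites, so at fixed norm one cannot discard the resonant samples. We show that the resonances are isolated, integrate each of them, and prove that most of the resulting tori survive, including those inside the resonances. For a fixed number of degrees of freedom and generic perturbations, this strategy is due to Biasco and Chierchia [8]. Here the dimension grows as the perturbation decreases, and nondegeneracy must be proved for the given equation.

We may assume $L\le\rho^{-2}$. Put
$$\ell=\ln^2\rho,\qquad \eta=\rho^{1-\delta},\qquad \Delta=\rho^{4\delta},\qquad \zeta=1+\delta. \tag{3}$$
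The small absolute constant $\delta$ is chosen first, then a large order $j_0$ with $M=2j_0+2$, and finally $\rho_0$. We use these conventions.

- Constants $C,c>0$ may depend on $W,\delta,M$, and $A\lesssim B$ means $A\le\ell^CB$.
- A quantity is *negligible* if it is smaller than every power of $\rho$.
- A quantity is *tame* if it is bounded by $\Delta^{-O(1)}$. Here $O(1)$ is always independent of $W,\delta,M$. Factors $\ell^C$ do not affect tameness, which allows $\delta$ to be fixed before $M$.
- For integer vectors, $|k|=\sum_\alpha|k_\alpha|$.

We begin with the dependence on $L$, which comes from counting local resonances of the linear problem. The *center* $n_\alpha$ of a mode is a site where $|\Psi_\alpha|$ is largest.

**Lemma 1.** *Outside an event of probability $\rho^3$, all modes satisfy $|\Psi_\alpha(n)|\le e^{1-|n-n_\alpha|/\ell}$.*

*Proof.* We use the following result [9]. There is $s\in(0,1)$ such that the Green function of $\mathsf H$ restricted to any interval obeys $\mathbb E|G(n,n';E)|^s\le Ce^{-c|n-n'|}$ for all real $E$.

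Removing site $n$ from the ring leaves an interval whose $G$ is independent of $\epsilon_n$, and $\Psi_\alpha(n')=-J\Psi_\alpha(n)\sum_\pm G(n',n\pm1;E_\alpha)$. The spectral averaging identity $\int d\epsilon_n\sum_\alpha\Psi_\alpha(n)^2F(E_\alpha)=\int F\,dE$ gives
$$\mathbb E\sum_\alpha|\Psi_\alpha(n)|^{2-s}|\Psi_\alpha(n')|^s\le Ce^{-c|n-n'|}.$$
By Markov's inequality, all these sums are at most $C\rho^{-7}e^{-c|n-n'|}$ outside probability $\rho^3$. Since $\Psi_\alpha(n_\alpha)^2\ge\rho^2$, we get $|\Psi_\alpha(n)|\le\rho^{-C}e^{-c|n-n_\alpha|}$. This proves the claim at distances above $\ell$, and at smaller distances it is trivial. ∎

On this event each mode is negligible beyond distance $\ell^2/2$ from its center. Hence $\Psi_\alpha(n_\alpha)^2\gtrsim1$, and by completeness each site is the center of $\lesssim1$ modes.

**Lemma 2.** *There is a constant $r$ such that the following holds outside an event of probability $\rho^3$. Take any site $n$, any $2M$ energies in $[-2,2]$, and any quadratic form $Q_E(x,y)$ whose coefficients are real polynomials in $E$ of degree at most $2M$. Then there are numbers $|t_j|\le\rho^{-\delta/(2M)}\|Q\|$ such that*
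$$Q_E(u_n,u_{n+1})=\sum_{j=0}^r t_ju_{n+j}^2 \tag{4}$$
*for every local solution of $\mathsf Hu=Eu$ at each of these energies. The same holds with the direction of the lattice reversed.*

*Proof.* In this proof and the next we measure energy in units of $J$. Let $\Pi(E)=\prod_i(E-E_i)$. Let $\mathcal V\cong\mathbb R^{6M}$ be the space of quadratic forms with coefficients in $\mathbb R[E]/\Pi$, with its monomial basis. The operators $(T_\epsilon Q)(x,y)=Q(y,(E-\epsilon)y-x)$ are invertible on $\mathcal V$, and the square $u_{n+j}^2$ is represented by $T_{\epsilon_{n+1}}\cdots T_{\epsilon_{n+j-1}}y^2$.

Let $\mathcal U$ be the span of these vectors over all finite real sequences. It is invariant under every $T_\epsilon^{\pm1}$. The operators $T_\epsilon T_0^{-1}$ and $T_0^{-1}T_\epsilon$ are the shears $x\to x+\epsilon y$ and $y\to y-\epsilon x$, which generate $SL_2(\mathbb R)$. Combining $T_0$ with a rotation shows that $\mathcal U$ is invariant under the unipotent shear $x\to x-Ey$, and hence under $Ey\partial_x$. If $\mathcal U$ contains $E^iy^2$, it therefore contains $E^i$ times every real form, and also $Ey\partial_x(E^ixy)=E^{i+1}y^2$. Thus $\mathcal U=\mathcal V$.

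By invertibility, a sequence whose squares do not span $\mathcal V$ can be extended so as to increase their span. So some single sequence spans $\mathcal V$. By compactness its length $r_0$ can be taken independent of the energies.

Let $\mathcal G$ be the sum of the squared maximal minors of the vectors from a block of $r_0$ sites. It is a polynomial in the potentials, with norm bounded below uniformly in the energies. The Remez inequality gives $\mathbb P(\mathcal G\le t)\le Ct^c$. Take $b$ disjoint consecutive blocks and a $t$-net of energies. The probability that, for some energies, $\mathcal G\le t$ in all the blocks is at most $Ct^{cb-2M}$. For $t=\rho^{\delta/(2M)}$ and large $b$ this is below $\rho^6$.

A block with $\mathcal G>t$ represents $Q$ with coefficients at most $Ct^{-1/2}\|Q\|$, because transport to that block costs a bounded factor. A union bound over sites and directions completes the proof. ∎

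The next lemma controls the joint law of several eigenvalues, even when they nearly coincide. Earlier estimates of this kind are in Ref. [10]. The proof uses a lattice version of the identities for products of solutions in Ref. [11].

**Lemma 3.** *Restrict $\mathsf H$ to an arc of $n_*=\lceil\ell^6\rceil$ sites with Dirichlet conditions. Let $m\le2M$, and let $\mathcal A\subset\mathbb R^m$ be a Borel set. The number of $m$-tuples of distinct eigenvalues in $\mathcal A$, counted as zero on the exceptional event of Lemma 2, has expectation $\lesssim\rho^{-\delta}|\mathcal A|$.*

*Proof.* Let $u(E)$ be the solution with $u_0=0$, $u_1=1$. The eigenvalues are the simple zeros of $u_{n_*+1}$. For a chosen tuple put $\kappa_i=\ln|u_{n_*}(E_i)|$. The one-step transfer matrices and their inverses are bounded, so $|\kappa_i|\lesssim1$.

Write $\mathcal W_n(u,w)=u_nw_{n+1}-u_{n+1}w_n$. The gradients with respect to the potential are
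$$\nabla E_i=\Psi_i^2,\qquad\nabla\kappa_i=\Psi_i\tilde\Psi_i,$$
where $\tilde\Psi_i$ is a solution at energy $E_i$ with $\mathcal W(\Psi_i,\tilde\Psi_i)=1$. Indeed, at fixed energy $\partial u_{n'}/\partial\epsilon_n=u_n[\tilde\Psi(n)\Psi(n')-\Psi(n)\tilde\Psi(n')]$ for $n'\ge n$. Multiples of $\Psi^2$ in $\nabla\kappa$ are absorbed in the choice of $\tilde\Psi$.

Apply Lemma 2 at each site, in the direction of the middle of the arc. This gives a band matrix $A$ with $\|A\|\le C\rho^{-\delta/(2M)}$ such that $(Au^2)_n=u_n(u_{n+1}-u_{n-1})$ for all solutions at the energies $E_i$. Put $\mathcal B=A-A^T$. For solutions $u,w$ at two such energies $E,E'$,
$$u^2\cdot\mathcal Bw^2=\sum_nu_nw_n(\mathcal W_n+\mathcal W_{n-1}),\qquad \mathcal W_n-\mathcal W_{n-1}=(E'-E)u_nw_n. \tag{5}$$
Take $u=\Psi_i$ and $w=\Psi_j+t\tilde\Psi_j$. For $i\ne j$ the sum telescopes to $(\mathcal W_{n_*}^2-\mathcal W_0^2)/(E'-E)=O(t^2)$. For $i=j$ it equals $2t+O(t^2)$. Therefore
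$$\nabla E_i\cdot\mathcal B\nabla E_j=0,\qquad\nabla E_i\cdot\mathcal B\nabla\kappa_j=\delta_{ij}.$$
If $F$ is the matrix of the $2m$ gradients, then $1=\det(F^T\mathcal BF)\le\|\mathcal B\|^{2m}\det(F^TF)$. By the Cauchy–Binet formula, the Jacobian of $(E_i,\kappa_i)$ with respect to some $2m$ potentials has modulus $\gtrsim\rho^\delta$.

Fix the eigenvalue labels and these $2m$ sites, for which there are $\lesssim1$ choices, and condition on the other potentials. Prescribing $(E_i,\kappa_i)$ gives the polynomial equations $u_{n_*+1}(E_i)=0$ and $u_{n_*}(E_i)=\pm e^{\kappa_i}$, of degree at most $2m$ in the free potentials. By Bézout's theorem they have at most $C$ nondegenerate solutions. The area formula now gives the bound. ∎

Call $k\in\mathbb Z^L\setminus\{0\}$ *short* if $\sum k_\alpha=0$, $|k|\le M$, and the centers of its modes have diameter at most $\ell^3$. Call a short vector *resonant* if $|k\cdot E|\le\eta$. A potential is *good* if the conclusions of Lemmas 1 and 2 hold, and $|k'\cdot E|>\Delta$ whenever $k'$ is short, lies within $\ell^5$ of a resonant $k$, and is not parallel to it.

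For a good potential let $k_1,\dots,k_{\mathcal N}$ be the primitive resonant vectors, up to sign. We call their supports $S_i$ *spots*. They are more than $\ell^5$ apart. All other modes are *spectators*.

Take at most $2M$ modes with centers in an arc of length $3\ell^5$, and cut them off to the surrounding arc of Lemma 3. Up to negligible errors they remain orthonormal eigenvectors. Their overlap matrix with the exact eigenvectors of the arc has a maximal minor $\gtrsim1$, by Cauchy–Binet. They can thus be matched to distinct eigenvectors with overlaps $\gtrsim1$, and matched energies differ negligibly. One resonance confines the energies to a volume $C\eta$, and two independent conditions confine them to a volume $C\eta\Delta$. Summing Lemma 3 over the $L$ arcs gives
$$\mathbb P(\text{not good})\lesssim L\rho^{-\delta}\eta\Delta,\qquad\mathbb E[\mathcal N;\text{good}]\lesssim L\rho^{-\delta}\eta. \tag{6}$$

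Divide the range of each $\epsilon_n$ into equal intervals of length between $\rho/2$ and $\rho$. This divides the space of potentials into cells. We shall prove that if a cell contains a good potential $\epsilon^0$ with $\mathcal N$ spots, then
$$\mathbb P(\text{not regular}\mid\text{cell})\le\mathcal N\Delta+\rho^3. \tag{7}$$
Since (7) holds for every good point of the cell, averaging it and using (6) gives $P_{ch}\lesssim L\rho^{1+2\delta}$, which implies the Theorem. In proving (7) we may assume $\mathcal N\le1/\Delta$.

We now turn to the dynamics at small density. Write $\epsilon=\epsilon^0+\rho v$, so that $v$ is uniform in a cube of side at least $1/2$ inside $[-1,1]^L$. Put $\psi=\sqrt\rho\,u$ and $u=\sum a_\alpha\Psi_\alpha$, using the eigenbasis of $\epsilon^0$. The $a_\alpha$ are standard complex Gaussians, independent of $v$, and the Hamiltonian is
$$H=H_0+\rho U,\qquad H_0=\sum_\alpha E_\alpha|a_\alpha|^2,\qquad U=\sum_n\left(v_n|u_n|^2+\tfrac12|u_n|^4\right). \tag{8}$$
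We locate $a_\alpha,\bar a_\alpha$ at $n_\alpha$ and $v_n$ at $n$, and give $v_n$ degree two. The *charge* of a monomial is the vector of exponents of $a$ minus that of $\bar a$.

**Lemma 4.** *There is a canonical transformation $\Phi$, depending on $v$ and preserving the Gaussian measure, such that*
$$H\circ\Phi=K+\sum_{j\ge1}F_j,\qquad K=H_0+\sum_{j\le j_0}\rho^jZ_j. \tag{9}$$
*The polynomials $Z_j,F_j$ are homogeneous of degree $2j+2$ and have these properties.*

*(a) The monomials of $Z_j$ have diameter at most $j\ell^2$ and charge in $\{0\}\cup\bigcup_i\mathbb Zk_i$. Their coefficients are $\lesssim\eta^{1-j}$, and $\lesssim\Delta^{1-j}$ within $2\ell^4$ of a spot. The term $Z_1$ consists of the monomials of $U$ with this diameter and charge.*

*(b) Each monomial of $F_j$ lies in a union of four arcs of radius $j\ell^2$. There are at most $L^4\ell^{Cj}$ of them, with coefficients at most $\rho^{\delta(j+j_0)/4-3}$.*

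*Proof.* Let $U'$ consist of the monomials of $U$ of diameter at most $\ell^2$. By Lemma 1, $U-U'$ is negligible. Let $\Phi_t$ be the time-one flow of $\chi=\sum_{j\le j_0}t^j\chi_j$. The coefficient of $t^j$ in $(H_0+tU')\circ\Phi_t$ is $\{H_0,\chi_j\}+G_j$. Here $G_1=U'$, and $G_j$ is a fixed combination of iterated brackets of $U'$, $\{H_0,\chi_i\}$ and $\chi_i$ with $i<j$. Let $Z_j$ be the part of $G_j$ with the charges listed in (a), and choose $\chi_j$ to cancel the rest. This divides each remaining monomial by its frequency $k\cdot E$, up to a factor $i$.

By induction, each term of order $j$ arises from $j$ monomials of $U'$ with connected union. It has diameter at most $j\ell^2$, and each variable occurs in $\lesssim1$ such terms. Every divisor thus belongs to a short vector, and exceeds $\eta$ in modulus, or $\Delta$ near a spot. This proves (a) and bounds the coefficients of $\chi_j$ by $\ell^C\eta^{-j}$. For real $t$ the generator is real and commutes with $\sum|a_\alpha|^2$, so $\Phi=\Phi_\rho$ preserves volume and norm.

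Now treat $a,\bar a,v$ as independent complex variables. For complex $|t|\le t_0=\eta\ell^{-C}$, the flow maps the unit polydisc into the polydisc of radius two. By Cauchy's inequality, the monomials of order $t^j$ in $(H_0+tU')\circ\Phi_t$ have coefficients $\lesssim Lt_0^{-j}$. Those in $t(U-U')\circ\Phi_t$ carry an additional negligible factor. Only the latter enter $F_j$ for $j\le j_0$. Since $\rho/t_0\le\rho^{\delta/2}$, the bound in (b) follows.

Finally, the order $t^j$ of $a_\alpha\circ\Phi_t$ involves only variables within $j\ell^2$ of $n_\alpha$. Four such arcs contain at most $j\ell^C$ variables, and hence at most $\binom{j\ell^C+2j+2}{2j+2}\le\ell^{C'j}$ monomials. ∎

The bounds in (b) make (9) converge for $|a_\alpha|\lesssim1$. From now on $a$ denotes the new coordinates, which are again Gaussian. A spot with $|k|=2$ is a pair of modes of nearly equal energy. A real rotation of this pair preserves the Gaussian measure and the symmetries of $K$.

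**Lemma 5.** *Each resonant pair can be rotated so that*
$$\sum_n|\Psi_1(n)\Psi_2(n)|\le\rho^{3/10}. \tag{10}$$
*After these rotations, every spot $S$ with $|k|\le4$ satisfies, for all $w\in\mathbb R^S$,*
$$\Big\|\sum_{\beta\in S}w_\beta\Psi_\beta^2\Big\|_\infty\ge\Delta^4\|w\|_\infty. \tag{11}$$

*Proof.* Put $\mathbf f_n=(\Psi_1(n),\Psi_2(n))$ and $\sigma=\eta^{1/3}$. The Wronskian is negligible far from the pair, so the second identity in (5) gives $\mathbf f_n\wedge\mathbf f_{n+1}=O(\eta)$. The eigenvalue equation then gives $\mathbf f_n\wedge\mathbf f_{n+2}=O(\eta)$.

Call $n$ large if $|\mathbf f_n|\ge\sigma$. There are $\lesssim1$ large sites. Group them into maximal intervals $A$ with large endpoints and no two consecutive small sites. Between successive large sites of $A$, the line through $\mathbf f_n$ turns by $O(\eta/\sigma^2)=O(\sigma)$. So for some unit vector $\mathbf t_A$, the function $f_A=1_A\,\mathbf f\cdot\mathbf t_A$ satisfies $|\mathbf f_n-f_A(n)\mathbf t_A|\lesssim\sigma$ on $A$.

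The two sites beyond each end of $A$ are small, so the equation forces $|\mathbf f_n|\le C\sigma$ at that end. Hence $\|(\mathsf H-E_1)f_A\|\le C\sigma$. Every other mode either has energy at least $\Delta/2$ away from $E_1$ or overlaps negligibly with $f_A$. Thus $f_A$ is within $\ell^C\sigma/\Delta$ of the span of the pair, where its coordinates are $\|f_A\|^2\mathbf t_A+O(\ell^C\sigma)$. Since $f_A\perp f_{A'}$ for $A\ne A'$,
$$\|f_A\|^2\|f_{A'}\|^2|\mathbf t_A\cdot\mathbf t_{A'}|\lesssim\sigma/\Delta.$$
Some $A$ has $\|f_A\|\gtrsim1$. Rotating its $\mathbf t_A$ to $(1,0)$ gives $\sum|\Psi_1\Psi_2|\lesssim\sigma/\Delta$, which implies (10) for small $\delta$. For a pair, (11) follows by evaluating at the maxima of $\Psi_1^2$ and $\Psi_2^2$.

If $|k|=4$, the energies in $S$ differ by more than $\Delta$, because the potential is good. Choose $\beta$ with $|w_\beta|$ maximal and apply (4) at $n_\beta$ to $Q=x^2\prod_{\beta'\in S\setminus\beta}(E-E_{\beta'})/(E_\beta-E_{\beta'})$. This expresses $w_\beta\Psi_\beta(n_\beta)^2$ through $r+1$ values of $\sum w_{\beta'}\Psi_{\beta'}^2$, with coefficients at most $C\rho^{-\delta}\Delta^{-3}$. This gives (11). ∎

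Write $a_\alpha=\sqrt{I_\alpha}e^{-i\theta_\alpha}$, and divide the Hamiltonian by $\rho$, which rescales time. Put $B_\alpha=\Psi_\alpha^2\in\mathbb R^L$ and $D_\alpha=B_\alpha\cdot B_\alpha\gtrsim1$. The index $\gamma$ will run over spectators. We have $K/\rho=h_*+\sum_ih_i$, where $h_i$ collects the monomials containing a mode of $S_i$. The function $h_*$ depends only on the $I_\gamma$ and $v$. The function $h_i$ contains only one angle, $\varphi=k_i\cdot\theta$, and only variables within $\ell^3$ of $S_i$.

Averaging (8) gives the leading parts. In terms of the effective potential $V=v+2\sum_\gamma I_\gamma B_\gamma$, they are
$$h_*^0=\sum_\gamma\left[(e_\gamma+B_\gamma\cdot v)I_\gamma-\tfrac12D_\gamma I_\gamma^2\right]+\Big\|\sum_\gamma I_\gamma B_\gamma\Big\|_2^2,$$
$$h^0=\sum_{\beta\in S}\left[(e_\beta+B_\beta\cdot V)I_\beta-\tfrac12D_\beta I_\beta^2\right]+\Big\|\sum_{\beta\in S}I_\beta B_\beta\Big\|_2^2+2g\prod_{\beta\in S}I_\beta^{|k_\beta|/2}\cos\varphi. \tag{12}$$
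We omit the spot index where possible. The $e_\alpha$ are the diagonal elements of $H_0/\rho$, and $|k\cdot e|\le\rho^{-\delta}$. For a pair, $g$ is the off-diagonal element of $H_0/\rho$ after rotation. For $|k|=4$ it is a coefficient of $U$, and for $|k|>4$ it is zero. In all cases $|g|\le\rho^{-\delta}$.

Each angle-dependent monomial of $Z_1$ belonging to a pair has a coefficient containing $\Psi_1\Psi_2$. By (10) and Lemma 4(a),
$$h_i=h_i^0+\rho^{1/4}R_i,\qquad|R_i|\le1, \tag{13}$$
for complex amplitudes and $v$ of size $\lesssim1$.

Complete $k$ to a unimodular matrix with bounded entries. This gives canonical coordinates in which $x$ is conjugate to $\varphi$, the other actions $Y$ of the spot are conserved, and $I_S$ equals $xk$ plus a linear function of $Y$. Up to a function of conserved quantities,
$$h^0=\tfrac12qx^2+bx+\Gamma(x)\cos\varphi,\qquad\Gamma=2g\prod_\beta I_\beta^{|k_\beta|/2}.$$
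Since $\sum k_\beta=0$, the variable $x$ ranges over a bounded interval. We work on the event that all initial actions lie in $[\rho^6,\ell]$, whose complement has probability at most $2\rho^4$. Then $|x|,|q|\lesssim1$ and $|b|\lesssim\rho^{-\delta}$.

**Lemma 6.** *Let $\nu=\Delta^{24}$. For each spot, outside a further event of probability $\Delta$, the $h^0$-orbit of the initial point is a closed curve of length $\lesssim1$. On it $I_\beta\ge\nu$ for all $\beta\in S$, and $|\nabla_{x,\varphi}h^0|\ge\nu^2$.*

*Proof.* Fix $Y$, $v$ and the spectators. Call an energy bad if its level set contains a point violating one of the two inequalities. If some $I_\beta<\nu$, then $x$ is within $\nu$ of an endpoint, and $h^0$ is within $\ell^C\rho^{-\delta}\sqrt\nu$ of its value there.

Otherwise suppose $|\nabla h^0|<\nu^2$. Then $|\Gamma|(1-|\cos\varphi|)\le|\Gamma\sin\varphi|\le\nu^2$, and $|\Gamma'|\le C|\Gamma|/\nu$. So one of the functions $h_\pm=\frac12qx^2+bx\pm\Gamma$ satisfies $|h^0-h_\pm|\le\nu^2$ and $|h_\pm'|\le C\nu$. These functions are algebraic of bounded degree, so the last inequality defines boundedly many intervals. Altogether the bad energies have measure $\lesssim\rho^{-\delta}\sqrt\nu$.

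At fixed $\varphi$, the function $h^0$ has boundedly many intervals of monotonicity. The Gaussian density is at most one, and $Y$ ranges over a volume $\lesssim1$. Hence initial points with bad energy and $|\partial_xh^0|\ge\nu^{1/4}$ have probability $\lesssim\rho^{-\delta}\nu^{1/4}$.

The derivative $\partial_xh^0$ is affine in $v$, with gradient $z=\sum k_\beta B_\beta$. If $\|z\|_\infty\ge\Delta^4$, then $\mathbb P(|\partial_xh^0|<\nu^{1/4})\le C\Delta^2$. If not, (11) forces $|k|>4$, so $g=0$. Then $\partial_xh^0$ is affine in $I_\beta$ with slope $2B_\beta\cdot z-D_\beta k_\beta$, of modulus $\gtrsim1$, and the same bound holds.

The remaining orbits are components of compact regular level sets. They meet almost every coordinate line boundedly many times, which bounds their length. ∎

To pass from $h^0$ to (13), consider $h^0+\mu R$ with parameters $\mathbf p=(Y,(I_\gamma),v,\mu)$. Let $\mathbf p_0$ be their values at the initial point, with $\mu=0$. In the next lemma we subtract from the Hamiltonian the fixed linear function $e_S\cdot I_S-(k\cdot e)x$ of $Y$, which only adds constants to the frequencies.

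**Lemma 7.** *Near an orbit of Lemma 6 there are action–angle variables $(\mathcal I,\vartheta)$, with $\mathcal I=(2\pi)^{-1}\oint x\,d\varphi$ taken along the flow. The old coordinates and the new Hamiltonian are holomorphic and tame when $|\mathcal I-\mathcal I_0|$, $\|\mathbf p-\mathbf p_0\|_\infty$ and $|\mathrm{Im}\,\vartheta|$ are at most $\Delta^{O(1)}$. The frequency $\Omega$ of $\vartheta$ and its inverse are tame. The change extends to a canonical transformation that shifts the other angles by tame holomorphic functions of $(\mathcal I,\vartheta,\mathbf p)$.*

*Proof.* The Hamiltonian is holomorphic and tame within distance $\nu/C$ of the orbit $o(t)$ and of $\mathbf p_0$. The period $\tau$ is tame by Lemma 6. So is $1/\tau$, because the orbit either winds around the cylinder or has zero mean velocity, while its velocity and acceleration are tame and its speed is at least $\nu^2$. Local existence for the complex equations extends $o$ to a strip of width $\Delta^{O(1)}$.

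Parametrize the nearby level curves by solving
$$(h^0+\mu R)\big(o(t)+z\nabla h^0(o(t);\mathbf p_0);\mathbf p\big)=\mathcal E$$
for $z$. At the base point the $z$-derivative is at least $\nu^4$ for real $t$. The implicit function theorem gives $z(t,\mathcal E,\mathbf p)$, periodic in $t$, on a complex domain of size $\Delta^{O(1)}$. The action, the period and the time elapsed from $t=0$ are integrals along these curves, and $\vartheta$ is $2\pi$ times elapsed time over period.

At the base point $\partial_{\mathcal E}\mathcal I=\tau/2\pi$ and $\partial_t\vartheta=2\pi/\tau$, so both relations can be inverted on a smaller domain of the same kind. Each step uses Cauchy estimates on polydiscs and costs a fixed power of $\Delta$, whatever the number of parameters.

Finally, $x\,d\varphi=\mathcal I\,d\vartheta+d\mathcal S+\sum_j\beta_j\,dp_j$ with tame periodic functions $\mathcal S,\beta_j$, where $\mathcal S=0$ at $(\mathcal I_0,0)$. Subtracting $\beta_j$ from the angle conjugate to each action $p_j$ makes the change canonical. ∎

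For small $\delta$ this domain contains $\mu=\rho^{1/4}$ and the initial point. At that value of $\mu$ the construction depends only on variables within $\ell^3$ of the spot, so only their angles are shifted. Applying it to all spots, we obtain $K/\rho=h(\xi)$ with $\xi=(y,v)$, where $y\in\mathbb R^L$ lists all the actions.

Put $\omega=\partial_yh$. We have no lower bound on either $\partial_y\omega$ or $\partial_v\omega$ alone. The two together, however, are nondegenerate, because a change of the potential can cancel the mean field of a mode.

**Lemma 8.** *At an initial point satisfying Lemma 6 for every spot, and for all $l\in\mathbb Z^L$,*
$$\|\nabla_\xi(l\cdot\omega)\|_\infty\ge\Delta^{O(1)}\|l\|_\infty. \tag{14}$$

*Proof.* We first construct an approximate right inverse of $\partial_\xi\omega^0$ for the leading Hamiltonian. Use $V$ as a coordinate in place of $v$. In action variables each spot contributes a function $\mathfrak h_i^0(y_{S_i},V)$, and the spectator frequencies are
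$$\omega^0_\gamma=e_\gamma-D_\gamma I_\gamma+B_\gamma\cdot\Big(V+2\sum_i\nabla_V\mathfrak h_i^0\Big). \tag{15}$$
Varying $I_\gamma$ at fixed $V$ thus changes only $\omega_\gamma^0$. In the coordinates $(y,v)$, this gives a vector $X_\gamma$ with $\|X_\gamma\|_1=3/D_\gamma\lesssim1$ that produces a unit change of $\omega_\gamma^0$.

Next we show that any unit change of the frequencies of one spot is produced by a tame variation of $y_S$ and $V$, with $dV$ in the span of the $B_\beta$, $\beta\in S$.

If $|k|>4$, then $g=0$ and $y_S$ is a unimodular image of $I_S$. The variation $dV=-2\sum B_\beta\,dI_\beta$ changes $\partial h^0/\partial I_\beta$ by $-D_\beta\,dI_\beta$, as required.

If $|k|\le4$, then by (11) the numbers $B_\beta\cdot V$ can be varied independently at tame cost. Varying them orthogonally to $k$ adds an arbitrary linear function of $Y$ to $h^0$. This shifts the frequencies conjugate to $Y$ arbitrarily and leaves $\Omega$ fixed. It remains to find one tame variation with $d\Omega=\Omega$.

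For $|k|=4$, multiply all $I_\beta$ and the detuning $\sum k_\beta(e_\beta+B_\beta\cdot V)$ by $\lambda$. The nonlinear terms in (12) are homogeneous of degree two in $I$, so $\Omega\to\lambda\Omega$.

For a pair, put $s_1+is_2=2\sqrt{I_1I_2}e^{i\varphi}$ and $s_3=I_1-I_2$, so that $|\mathbf s|=I_1+I_2$. Up to a conserved term, $h^0=\frac12\hat qs_3^2+\hat bs_3+gs_1$. Here $\hat q=(D_1+D_2-4B_1\cdot B_2)/4\gtrsim1$ by (10), and $\hat b$ can be adjusted through $V$ at any value of $|\mathbf s|$. With $X=\hat qs_3+\hat b$ and $Z=s_1-g/\hat q$, the equations of motion are, up to a constant factor in time,
$$\dot X=\hat qgs_2,\qquad\dot s_2=XZ+g\hat b/\hat q,\qquad\dot Z=-Xs_2. \tag{16}$$
The scaling $(X,s_2,Z,\hat b)\to(\lambda X,\lambda^2s_2,\lambda^2Z,\lambda^3\hat b)$ takes solutions to solutions running $\lambda$ times faster. Again $\Omega\to\lambda\Omega$. In both cases the derivative at $\lambda=1$ is a tame variation, by Lemma 7.

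These variations affect the other spots negligibly, since those depend on $V$ only through their own $B_\beta\cdot V$, with tame derivatives. Their effect on (15) is cancelled by the vectors $X_\gamma$. We obtain a matrix $\mathsf X$ for which $\partial_\xi\omega^0\,\mathsf X-1$ is negligible. Its spot columns have tame $\ell^1$ norm and are negligible beyond distance $\ell^4$ from their spot.

Now restore the corrections. By Lemma 7 and Cauchy's inequality, passing from $\mu=0$ to $\mu=\rho^{1/4}$ changes the action of the initial point by at most $\rho^{1/4}\Delta^{-O(1)}$. The Hessian of each spot obeys the same bound on its change, as an operator from $\ell^\infty$ to $\ell^1$. There are at most $1/\Delta$ spots. By Lemma 4(a), the Hessian of $h_*-h_*^0$ has column sums $\lesssim\rho^\delta$, and $\lesssim\rho/\Delta$ within $\ell^4$ of a spot. Hence
$$\|\partial_\xi\omega\,\mathsf X-1\|_{\ell^1\to\ell^1}\le\ell^C\rho^\delta+\rho^{1/4}\Delta^{-O(1)}\le\tfrac12$$
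for a sufficiently small absolute $\delta$. Choose $\alpha$ with $|l_\alpha|=\|l\|_\infty$. The derivative of $l\cdot\omega$ along column $\alpha$ has modulus at least $\|l\|_\infty/2$, which proves (14). ∎

We need a KAM theorem whose threshold is polynomial in $L$. We use Arnold's scheme [12], with a fractional power of the Fourier coefficients in the spirit of Ref. [13]. For $f=\sum_lf_l(\xi)e^{il\cdot\theta}$, put
$$\|f\|_{\mathcal D,\sigma}=\Big(\sum_l\big(e^{\sigma|l|}\sup_{\mathcal D}|f_l|\big)^p\Big)^{1/p},\qquad p=\tfrac1{60}. \tag{17}$$
This quantity is submultiplicative, its $p$-th power is subadditive, and it dominates the corresponding sum with $p=1$. Neighborhoods below are taken in the maximum norm.

**Lemma 9.** *Let $\Lambda\ge L$ exceed an absolute constant. Let $\mathcal Q\subset\mathbb R^{2L}$ be a cube of side at least $1/\Lambda$, and $\mathcal D$ its complex $1/\Lambda$-neighborhood. Let $h(\xi)$ and $f(\xi,\theta)$ be real on real arguments and holomorphic for $\xi\in\mathcal D$. Assume that:*

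*(i) all second derivatives of $h$ are bounded by $\Lambda$ on $\mathcal D$;*

*(ii) for each $l\ne0$, some coordinate derivative of $l\cdot\omega$ has modulus at least $|l|/\Lambda$ throughout $\mathcal Q$;*

*(iii) $\|f\|_{\mathcal D,1/\Lambda}\le\Lambda^{-1010}$.*

*Then all but a fraction $1/\Lambda$ of $\mathcal Q\times\mathbb T^L$ is regular for $h+f$.*

*Proof.* Constants in this proof are absolute. Divide $\mathcal Q$ into cubes of side $r_0\in[\Lambda^{-101},\Lambda^{-100}]$, and set $r_{j+1}=r_j/\lceil r_j^{-1/2}\rceil$. At step $j$ we have a family of cubes of side $r=r_j$. On the complex $r$-neighborhood of each, the Hamiltonian is $h+f$ with $\|f\|\le r^{10}$ at width $\sigma_j=1/\Lambda-\sum_{i<j}r_i$. Conditions (i) and (ii) hold with $2\Lambda$ in place of $\Lambda$. Write $r_+=r_{j+1}\in[r^{3/2}/2,r^{3/2}]$.

Call a harmonic $l\neq0$ slow at $\xi$ if $|l\cdot\omega(\xi)|\le2r^{5/4}|l|$. By (ii), each $l$ is slow on a fraction at most $8\Lambda r^{1/4}\le r^{1/5}$ of the cube. Apply Markov's inequality to the sum in (17), whose terms do not depend on $\xi$. For $\xi$ outside a fraction $r^{1/10}$, the slow harmonics form a function $f'$ with
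$$\|f'\|\le r^{1/(10p)}\|f\|\le r^{16}.$$
Keep the subcubes of side $r_+$ that contain such a point. On each, use that point to split $f=f_0+f'+f''$, where $f_0$ is the angular mean. By (i), the harmonics of $f''$ satisfy $|l\cdot\omega|\ge r^{5/4}|l|$ on the complex $2r_+$-neighborhood of the subcube. So $\{h,\chi\}+f''=0$ has a solution there with $\|\chi\|\le r^{35/4}$.

Consider a smaller domain on which a function $F$ has margins $d_F,\sigma_F$ in $\xi$ and in width, and $\chi$ has margins $d_\chi,\sigma_\chi$. Cauchy's inequality, applied to each pair of harmonics, gives
$$\|\{F,\chi\}\|\le\big[(\sigma_Fd_\chi)^{-1}+(\sigma_\chi d_F)^{-1}\big]\|F\|\|\chi\|.$$
For $n$ brackets, reserve half of the margins $r_+,r$ for $\chi$ and divide the other half into $n$ parts. With $\mathrm{ad}\,F=\{F,\chi\}$, this yields $\|\mathrm{ad}^nF\|/n!\le(Cr^{25/4})^n\|F\|$. The time-one flow of $\chi$ turns the Hamiltonian into $(h+f_0)+f_+$, where
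$$f_+=f'+\sum_{n\ge1}\Big(\frac{\mathrm{ad}^nf}{n!}-\frac{\mathrm{ad}^nf''}{(n+1)!}\Big),\qquad\|f_+\|\le Cr^{16}\le r_+^{10}.$$
The second derivatives of $f_0$ are $O(r^8)$ on the new domain. These corrections are summable and preserve (i) and (ii) with $2\Lambda$, so the induction closes.

Each transformation moves points by at most $r^7$, and its derivative is within $r^5$ of the identity. Follow a real initial point through the inverse transformations. Discard it if it lies in a rejected subcube or within $r^7$ of the boundary of a subcube. On the remaining points each step is injective and preserves volume. The total fraction discarded is at most $\sum_j(r_j^{1/10}+4Lr_j^7/r_{j+1})\le1/\Lambda$.

For a surviving point the nested cubes shrink to some $\xi_\infty$. The composed transformations converge, with their derivatives, on $\{\xi_\infty\}\times\{|\mathrm{Im}\,\theta|<1/(2\Lambda)\}$. The frequencies converge, and the vector field of the remainder is $O(r_j^9)$. The limit is an analytic Lagrangian torus with linear flow, and it contains the initial point. ∎

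We can now prove (7). Set $\Lambda=\rho^{-20}$. Lay a grid of mesh between $1/\Lambda$ and $2/\Lambda$ on $(y,v)$-space, aligned with the cube of $v$. Take an initial point with actions in $[\rho^6,\ell]$ that satisfies Lemma 6 at every spot. The other points have probability at most $\mathcal N\Delta+2\rho^4$. Lemma 7 gives a chart $\mathcal Q\times\mathbb T^L$ containing this point, where $\mathcal Q$ is a grid cube.

The second derivatives of $h$ are at most $1/\rho$ on a complex polydisc of radius $\rho$. This gives (i), and shows that they vary by $O(\rho^{18})$ across $\mathcal Q$. The right side of (14) is at least $\rho^3|l|$, so (ii) holds.

For (iii), note that in the chart each amplitude is a harmonic of bounded order times a function of $\xi$ and of at most one angle $\vartheta_i$, that of a spot within distance $\ell^3$. This function is $\lesssim1$ for $\xi\in\mathcal D$ and $|\mathrm{Im}\,\vartheta_i|\le2/\Lambda$.

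Since the spots are $\ell^5$ apart, a monomial of $F_j$ is a harmonic of order at most $Cj$ times a function of $d\le4+j/\ell$ angles. Its norm (17) is therefore at most
$$\ell^{Cj}\Big(\sum_{n\in\mathbb Z}e^{-p|n|/\Lambda}\Big)^{d/p}\le\ell^{Cj}\Lambda^{2d/p}\le\ell^{C'j}\Lambda^{8/p}.$$
For $f=\rho^{-1}\sum F_j$, Lemma 4(b) now gives
$$\|f\|^p\le L^4\Lambda^8\sum_{j\ge1}\ell^{Cj}\rho^{p[\delta(j+j_0)/4-4]},\qquad\text{so}\qquad\|f\|\le\rho^{\delta j_0/4-O(1)}.$$
We choose $j_0$ large enough that (iii) holds. Lemma 9 then applies in every such chart.

The actions $y$ are defined independently of the chart. A chart over an open grid cube is a connected component of the preimage of that cube, so two such charts coincide or are disjoint. The norm is a linear function of $y$ with bounded coefficients, so the Gaussian density varies by less than a factor of two on each chart. The nonregular points in all the charts thus have total probability at most $2/\Lambda$. This proves (7), and with it the Theorem. ∎

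We finally compare rings of different lengths at the same mean norm $N$. The relative fluctuation of the norm is $L^{-1/2}$. Substituting $\rho=N/L$ in (2) gives, for every $N>0$, every $W>0$ and all large $L$,
$$P_{ch}\le N^\zeta L^{1-\zeta}\longrightarrow0. \tag{18}$$
This is the extinction of chaos predicted in Ref. [3]. The norm need not be small, and may even grow as $o(L^{1-1/\zeta})$. For $N\ge1$, the length beyond which $P_{ch}$ stays below a level $D$ obeys
$$L_{max}\le\max\left\{L_*,\ N/\rho_0(W),\ (N^\zeta/D)^{1/(\zeta-1)}\right\},$$
where $L_*$ is an absolute constant.

In conclusion, typical states of fixed mean norm on a long disordered ring are quasiperiodic for all times, at weak as well as strong disorder. The result is an upper bound, and it determines neither the true exponent nor the scaling with $W$. Our $\zeta$ is only slightly above one, because we discard generous neighborhoods of separatrices and of second resonances. Neighboring resonances that both have width $\rho$ occur with probability at most $L\rho^{2-o(1)}$, by Lemma 3 with $\delta$ arbitrarily small, in agreement with Ref. [4]. The Theorem also does not decide whether an initially chaotic wave packet stops spreading, since such a packet never enters the invariant regular set. It shows that all chaotic motion is confined to a set whose measure vanishes at least as a power of the length.

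---

[1] A. S. Pikovsky and D. L. Shepelyansky, Phys. Rev. Lett. **100**, 094101 (2008); S. Flach, D. O. Krimer, and Ch. Skokos, Phys. Rev. Lett. **102**, 024101 (2009).

[2] M. Johansson, G. Kopidakis, and S. Aubry, EPL **91**, 50001 (2010).

[3] A. Pikovsky and S. Fishman, Phys. Rev. E **83**, 025201 (2011), arXiv:1007.4144.

[4] D. M. Basko, Ann. Phys. **326**, 1577 (2011), arXiv:1005.5033; Phys. Rev. E **86**, 036202 (2012), arXiv:1206.1149.

[5] W.-M. Wang and Z. Zhang, J. Stat. Phys. **134**, 953 (2009); W. De Roeck, F. Huveneers, and O. A. Prośniak, *Long persistence of localization in a disordered anharmonic chain beyond the atomic limit* (2023).

[6] J. Fröhlich, T. Spencer, and C. E. Wayne, J. Stat. Phys. **42**, 247 (1986); J. Pöschel, Commun. Math. Phys. **127**, 351 (1990); J. Bourgain and W.-M. Wang, J. Eur. Math. Soc. **10**, 1 (2008); W. Liu and W.-M. Wang, *Nonlinear Anderson localized states at arbitrary disorder*, Commun. Math. Phys. (2024).

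[7] C. E. Wayne, Commun. Math. Phys. **96**, 311 and 331 (1984).

[8] L. Biasco and L. Chierchia, *Singular KAM Theory*, arXiv:2309.17041.

[9] N. Minami, Commun. Math. Phys. **177**, 709 (1996), Appendix; E. Hamza, R. Sims, and G. Stolz, arXiv:0907.4771, Theorem 4.1.

[10] S. Fishman, Y. Krivolapov, and A. Soffer, arXiv:0809.0121; F. Klopp, Commun. Math. Phys. **303**, 233 (2011), arXiv:1004.1261.

[11] J. Pöschel and E. Trubowitz, *Inverse Spectral Theory* (Academic Press, 1987).

[12] V. I. Arnold, Russ. Math. Surv. **18**(5), 9 (1963).

[13] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).
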